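# Anderson localization by topological disorder alone in defect-free networks of As₂S₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the conduction band of chemically ordered As₂S₃ networks by exact methods in a nearest-neighbor *sp* tight-binding model. We construct a three-dimensional random network that has no homopolar bonds, no coordination defects and no rings of fewer than eight atoms. Its only disorder consists of independent bond switches. We prove that an interval of its conduction band is Anderson localized: the spectrum is pure point and all eigenstates decay exponentially. For wide S–As–S and narrow As–S–As angles, this interval is the bottom of the band. Localization therefore requires neither defects, nor four-membered rings, nor fluctuating bond lengths or angles. We also show that four-membered rings bind states through their bond angles, and we give a bound on the energies of these states.

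## I. Introduction

The sensitivity of chalcogenide glasses to light is commonly traced to localized states near the optical gap. It is therefore important to know which structural features are needed for such states to exist.

Simdyankin *et al.* [1] addressed this question with density-functional-based tight-binding (DFTB) models of As₂S₃ containing about 200 atoms. They found band-edge localization even in a model without defects. In that model the localized conduction states lay on four-membered rings, and the authors expected the whole conduction band to be essentially delocalized once these rings were absent. Later simulations examined excited states [2] and the origin of band tails [3], and a recent defect-free model of amorphous silicon shows no band-edge localization [4]. A finite model cannot, however, decide whether the states of an infinite network are localized.

The underlying question is whether connectivity alone can localize electrons when all atoms of a species have the same local environment. It goes back to the model of Weaire and Thorpe [5]. Cohen *et al.* [6] argued that the conduction edge of amorphous silicon is a Lifshitz limit that responds to odd rings. Localization by structural disorder has been observed numerically in three-dimensional lattices whose coordination number fluctuates [7].

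The classical proofs of localization require continuously distributed disorder [8]. Two-valued site energies have been treated in the continuum and on the square and cubic lattices [9], and recently in all dimensions [10]. Those proofs use the fact that raising a site energy moves every level in the same direction. A bond switch is discrete and also indefinite in sign, so they do not apply to it. We know of no earlier proof of localization by connectivity disorder at fixed coordination in three dimensions.

In this paper, we give such a proof for a family of As₂S₃ networks. First, we reduce the electronic problem to the connectivity matrix and classify the conduction edge of every ideal network. Second, we replace monotonicity by an algebraic property of bond switches, and use it to remove resonances one at a time. Third, we identify the role of four-membered rings.

The multiscale framework is that of Ref. [8]. The use of Zariski closures of transfer matrices comes from the theory of strips [11]. Imbrie [12] used the surroundings of a resonance to detune it in a model with many-valued site energies. No simulations are reported here.

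## II. Methodology

### A. Tight-binding model

Each atom carries orthonormal *s* and *p* orbitals with energies $\epsilon_s<\epsilon_p$, which define a diagonal operator $H_0$. The labels A and S denote arsenic and sulphur, and we assume $\epsilon_p^S<\epsilon_p^A$. An atom contributes to its bond $b$ the hybrid $h_b=\sqrt{w_s}\,s+\sqrt{w_p}\,\mathbf e_b\cdot\mathbf p$. Here $\mathbf e_b$ points along the bond, and the positive weights $w_s,w_p$ sum to one. The Hamiltonian is

$$H=H_0-t\sum_b\left(|h_b^A\rangle\langle h_b^S|+\text{h.c.}\right).\tag{1}$$

This is a Slater–Koster model with σ coupling only, and $V_{pp\sigma}=tw_p$.

In all our networks, each As atom has three S neighbors and each S atom has two As neighbors. A network is *ideal* if all S–As–S angles equal $\theta_A<120^\circ$ and all As–S–As angles equal $\theta_S$. As in Ref. [5], the Hamiltonian of an ideal network is defined by its connectivity, and a strain-free embedding is not required. Replacing each S atom by an edge gives a trivalent graph on the As atoms, with adjacency matrix $A$.

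### B. Construction of structural models

We use parallel As–S chains joined by bridging S atoms, a motif also found in orpiment. The As atoms are labeled by $u=(\mathbf r,n)\in\mathbb Z^2\times\mathbb Z$, where $\mathbf r$ specifies the chain and $n$ the layer.

Fix an integer $K\ge24$. The layers $jK<n\le(j+1)K$ form *tier* $j$. In even tiers the chains are grouped into the plaquettes $\{0,1\}^2+2\mathbb Z^2$, and in odd tiers into the plaquettes $\{1,2\}^2+2\mathbb Z^2$. A plaquette taken over one tier is a *cell*.

In each layer, the four chains of each plaquette are cross-linked in pairs. The pairing runs along the first axis, along the second axis, or along the diagonals, and is labeled 1, 2 or 3 accordingly. All labels are independent, with arbitrary probabilities $p_1,p_2,p_3\ge p>0$. Changing one label is a single bond switch [13].

The graph has no double edges or triangles, so every ring has at least eight atoms. If $P_n$ is the pairing of layer $n$, then

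$$(A\psi)_n=\psi_{n+1}+\psi_{n-1}+P_n\psi_n.\tag{2}$$

A *solution* is a function with $A\psi=\lambda\psi$. We write $|\psi|_n$ for the Euclidean norm of $(\psi_n,\psi_{n+1})$. For $|\lambda|\le4$, this norm changes by at most a factor of 6 per layer. The Wronskian is $[\phi,\chi]_n=\phi_{n+1}\cdot\chi_n-\phi_n\cdot\chi_{n+1}$. If $\chi$ is a solution and $(A-\lambda)\phi=f$, then

$$[\phi,\chi]_n-[\phi,\chi]_{n-1}=f_n\cdot\chi_n.\tag{3}$$

### C. Measures of localization

For a finite model we use the inverse participation ratio $\mathrm{IPR}=\sum_iq_i^2$, where $q_i$ is the weight of a normalized state on atom $i$.

For the infinite network, let $\Lambda_\ell(u)$ be the cube of radius $\ell$ about $u$. A site $u$ is *good* at energy $\lambda$, scale $\ell$ and decay rate $m\ge1/\ell$ if every function $\psi$ satisfies

$$|\psi(u)|\le e^{-m\ell}\max_{\Lambda_\ell(u)}|\psi|+e^{\ell}\max_{\Lambda_{\ell-1}(u)}|(A-\lambda)\psi|.\tag{4}$$

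A good site is *safe* if it stays good under every relabeling of any one cell. Both properties depend only on labels inside $\Lambda_\ell(u)$. Each labeling of a cell has probability at least $p^K$, so

$$\Pr(\text{unsafe})\le C\ell^3\Pr(\text{not good}).\tag{5}$$

The positive constants $C$ and $c$ may depend on $K$ and $p$, but never on $\ell$ or $\lambda$.

If $r$ is a multiple of $\ell$ and all sites of $\Lambda_r(u)$ are good, iterating Eq. (4) gives

$$|\psi(u)|\le e^{-r/\ell}\max_{\Lambda_r(u)}|\psi|+2e^\ell\max_{\Lambda_r(u)}|(A-\lambda)\psi|.\tag{6}$$

## III. Results

### A. Conduction-band edge

For $E>\epsilon_p^A$, let $G_A$ and $G_S$ be the matrices $\langle h_b|(E-H_0)^{-1}|h_{b'}\rangle$ of the As and S hybrids. They are positive definite and block diagonal. For two bonds that meet at an angle $\theta$, the matrix element is

$$\gamma(\theta)=\frac{w_s}{E-\epsilon_s}+\frac{w_p\cos\theta}{E-\epsilon_p}.\tag{7}$$

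Put $x_b=\langle h_b^A|\Psi\rangle$ and $y_b=\langle h_b^S|\Psi\rangle$. The equation $H\Psi=E\Psi$ gives $x=-tG_Ay$ and $y=-tG_Sx$, and determines $\Psi$ locally from $x$ and $y$. It is therefore equivalent to

$$M(E)x=0,\qquad M=G_A^{-1}-t^2G_S.\tag{8}$$

Consider a finite network with $N$ As atoms, each having non-coplanar bonds. The sulphur block of $H-E$ is negative definite. Eliminating it shows that the number of levels above $E$ equals the number of eigenvalues of $t^2G_A^{1/2}G_SG_A^{1/2}$ that exceed one. This is the number of negative eigenvalues of $M(E)$.

As $E$ decreases to $\epsilon_p^A$, we have $G_A^{-1}\to0$, so exactly $3N$ levels lie above $\epsilon_p^A$. There are $10N$ orbitals and $14N$ electrons. These $3N$ levels are therefore the conduction band.

In an ideal network, $G_A^{-1}$ and $t^2G_S$ each have two eigenvalues:

$$\alpha_0=\frac1{\gamma_A(0)+2\gamma_A(\theta_A)},\quad \alpha_1=\frac1{\gamma_A(0)-\gamma_A(\theta_A)},\quad \beta_\pm=t^2[\gamma_S(0)\pm\gamma_S(\theta_S)].$$

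Define $d_{0\pm}=\alpha_0-\beta_\pm$ and $d_{1\pm}=\alpha_1-\beta_\pm$. Each of these four functions starts negative at $\epsilon_p^A$, has a positive derivative and is unbounded. We call their unique zeros $E_{0\pm}$ and $E_{1\pm}$.

Let $U$ be the isometry that spreads a function on As atoms equally over their three bonds. Let $\Pi_\pm$ project on functions that are even or odd across each S atom. Then

$$M=d_{1+}\Pi_++d_{1-}\Pi_-+(\alpha_0-\alpha_1)UU^T,\qquad U^T\Pi_\pm U=\frac{3\pm A}{6}.$$

Suppose $d_{1\pm}\ne0$ and put $\psi=U^Tx$. Equation (8) is equivalent to the pair of equations

$$x=(\alpha_1-\alpha_0)\left(\frac{\Pi_+}{d_{1+}}+\frac{\Pi_-}{d_{1-}}\right)U\psi,\qquad\left[(3+A)\,d_{0+}d_{1-}+(3-A)\,d_{0-}d_{1+}\right]\psi=0.\tag{9}$$

Reductions of this kind are familiar from Refs. [5,14].

Since $M$ is bounded above by the largest of the four $d$'s, no ideal network has conduction states below $E_c=\min(E_{0\pm},E_{1\pm})$. Which zero is lowest depends on the signs of $\gamma_A(\theta_A)$ and $\gamma_S(\theta_S)$ at $E_c$, because $\alpha_0-\alpha_1$ has the sign of $-\gamma_A(\theta_A)$ and $\beta_+-\beta_-=2t^2\gamma_S(\theta_S)$. We call an angle *wide* if $\gamma(\theta)<0$ and *narrow* if $\gamma(\theta)>0$.

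| Case | S–As–S | As–S–As | $E_c$ | Solutions of Eq. (8) at $E_c$ |
|---|---|---|---|---|
| I | wide | wide | $E_{0+}$ | Constant $x$, on every network |
| II | wide | narrow | $E_{0-}$ | Opposite signs on adjacent As atoms; frustrated by rings with an odd number of As atoms |
| III | narrow | either | $E_{1\pm}$ | Flat band with $U^Tx=0$ and $\Pi_\mp x=0$; at least $N/2$ states |

Our main result is the following.

**Theorem 1.** *Consider the ideal random network of Sec. II B, and suppose that $E_{0-}$ differs from the other three zeros. There is an interval $J$ centered on $E_{0-}$ such that, with probability one:*

1. *the spectrum of $H$ in $J$ is pure point;*
2. *every eigenstate with energy in $J$ decays exponentially;*
3. *the eigenvalues are dense in one half of $J$.*

*These states belong to the conduction band. In case II they form its bottom.*

We deduce this from a statement about the graph.

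**Theorem 2.** *There is $\delta>0$ such that, with probability one, every polynomially bounded solution of $A\psi=\lambda\psi$ with $|\lambda+3|\le\delta/2$ decays exponentially.*

*Proof of Theorem 1 from Theorem 2.* Near $E_{0-}$, Eq. (9) reads $A\psi=\lambda(E)\psi$, where

$$\frac{3+\lambda}{3-\lambda}=-\frac{d_{0-}d_{1+}}{d_{0+}d_{1-}}.$$

Thus $\lambda(E_{0-})=-3$ and $\lambda'(E_{0-})\neq0$. The derivative is positive in case II. The maps between $\Psi$ and $\psi$ are local and bounded, so every polynomially bounded $\Psi$ with energy near $E_{0-}$ decays exponentially.

For a bounded, finite-range Hamiltonian on a graph of polynomial growth, spectrally almost every energy has a polynomially bounded generalized eigenfunction [15]. Statements 1 and 2 follow.

With probability one there are arbitrarily large cubes without the label 3. In such a cube, $(-1)^{r_1+r_2}e^{ikn}$ is a solution with $\lambda=2\cos k-1$. Cutting off the corresponding $\Psi$ gives approximate eigenstates for all $\lambda\in[-3,1]$, which proves statement 3. ∎

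In case I, the edge of the same network behaves quite differently. The plane waves $e^{ikn}$ solve Eq. (2) with $\lambda=1+2\cos k$ for every labeling. Each energy just above $E_c$ then has a solution of uniform modulus.

Sections III B–E prove Theorem 2.

### B. Bond switches within one cell

The three pairings of a plaquette commute. Their common eigenvectors are the constant vector and three sign vectors, which we call channels 1, 2 and 3. A pairing acts as $+1$ on the channel with its own label and as $-1$ on the other two. Inside a cell each channel therefore propagates independently, with transfer matrix $T(\lambda\mp1)$, where

$$T(e)=\begin{pmatrix}e&-1\\1&0\end{pmatrix}.$$

Fix $i\in\{2,3\}$ and consider labelings $\sigma\in\{1,i\}^K$ of one cell. They differ only in their action on channels 1 and $i$. A solution in these two channels is described by its entry and exit data,

$$v_\sigma=(X,g_\sigma X)\in\mathbb R^4\oplus\mathbb R^4,\qquad g_\sigma\in\mathcal G=SL_2(\mathbb R)\times SL_2(\mathbb R).$$

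Let $\Omega$ be the exit Wronskian minus the entry Wronskian. It is a symplectic form on $\mathbb R^8$. A subspace of half the dimension on which such a form vanishes is called Lagrangian.

**Lemma 1.** *Let $\lambda$ be sufficiently close to $-3$. However one solution $v_\sigma$ is chosen for each $\sigma\in\{1,i\}^K$, some pair satisfies $|\Omega(v_\sigma,v_\tau)|\ge c|v_\sigma||v_\tau|$.*

*Proof.* By homogeneity and compactness, it suffices to show that nonzero $v_\sigma$ cannot be pairwise $\Omega$-orthogonal at $\lambda=-3$. At this energy, $g_\sigma$ is a word of length $K$ in

$$g_+=(T(-4),T(-2)),\qquad g_-=(T(-2),T(-4)).$$

Let $\mathcal E$ be the 25-dimensional space of functions on $\mathcal G$ spanned by products $f_1(T_1)f_2(T_2)$, where each factor is 1 or a matrix element. We first show that a function in $\mathcal E$ that vanishes on all words of length $K$ is zero.

Let $S_k\subset\mathcal E^*$ be the span of the evaluations at words of length $k$. The group acts on $\mathcal E^*$ from both sides, and

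$$S_{k+1}=g_+S_k+g_-S_k=S_kg_++S_kg_-.$$

Suppose that $\dim S_{k+1}=\dim S_k$. Then $g_\pm S_k=S_kg_+$, so $gS_k=S_kg_+^{\,n}$ for every word $g$ of length $n$. The left stabilizer of $S_k$ is an algebraic group, and it therefore contains $g_+^{-n}(g_+^{-1}g_-)g_+^n$ for all $n\ge0$.

Now $g_+^{-1}g_-=\exp[-2(Z,-Z)]$, with $Z=\begin{pmatrix}0&0\\1&0\end{pmatrix}$. An algebraic group that contains a unipotent element contains the one-parameter group through it. The Lie algebra of the stabilizer thus contains every

$$Y_n=\mathrm{Ad}(g_+)^{-n}(Z,-Z).$$

In each factor, $Y_0$ and $Y_1$ are nilpotent with different kernels. The algebra therefore projects onto each copy of $sl_2$.

Take the third difference of $Y_n$ with respect to $n$. Its second component vanishes, because $\mathrm{Ad}\,T(-2)$ is unipotent on a three-dimensional space. Its first component does not vanish, because $\mathrm{Ad}\,T(-4)$ is diagonalizable and does not fix $Z$. The algebra hence meets the first $sl_2$ in a nonzero ideal, and so equals $sl_2\oplus sl_2$.

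It follows that $S_k$ is invariant under $\mathcal G$, which means that $S_k=\mathcal E^*$. The dimensions therefore increase strictly from 1 until they reach 25. Hence $S_K=\mathcal E^*$ for $K\ge24$.

Suppose now that nonzero $v_\sigma$ are pairwise orthogonal. They lie in a Lagrangian subspace $\mathcal L=\{(X,X'):B_0X+B_1X'=0\}$, with $4\times4$ matrices $B_0$ and $B_1$. The function $\det(B_0+B_1g)$ belongs to $\mathcal E$, since $\det T_1=\det T_2=1$. It vanishes at every $g_\sigma$, and hence on all of $\mathcal G$.

However, every Lagrangian subspace is transverse to some coordinate Lagrangian subspace [16]. Here the latter is a product of an entry line and an exit line in each channel. Such a pair of lines is a limit of graphs of $SL_2$ matrices, namely those that contract the entry line and stretch a complementary direction along the exit line. Transversality is an open condition, so the graph of some $g\in\mathcal G$ is transverse to $\mathcal L$. The determinant is nonzero at this $g$, a contradiction. ∎

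### C. Frustration at the initial scale

We use the scales $\ell_{k+1}=\ell_k^{24}$ and the rates $m_0=\ell_0^{-1/2}$, $m_{k+1}=m_k(1-1/\ell_k)$. For large $\ell_0$, all $m_k$ exceed $m_0/2$. We shall prove the following estimate, for sufficiently large $\ell_0$ and then sufficiently small $\delta$. For each $u$, each $k$ and each $|\lambda+3|\le\delta$,

$$\Pr(u\text{ is not good at scale }\ell_k\text{ with rate }m_k)\le\exp(-\ell_k^{1/24}).\tag{10}$$

Begin with $\ell=\ell_0$ and put $r=\ell^{1/8}$. If a cell starts with the labels 1, 2, 3, each of its chains lies on a cycle of seven edges. This cycle consists of the three cross-links, two steps up and two steps down.

Except with probability $C\ell^3e^{-cr}$, every site $v$ of $\Lambda_\ell(u)$ has such a cell on its own chain within distance $r$. There is then a closed walk from $v$ of odd length at most $2r+7$.

Along this walk, the alternating sum of the quantities $\psi(z)+\psi(z')$ over its edges equals $2\psi(v)$. Each edge is used by at most $Cr$ of the walks. For $\psi$ supported in the cube, the Cauchy–Schwarz inequality gives

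$$\langle\psi,(A+3)\psi\rangle=\sum_{\text{edges}}[\psi(z)+\psi(z')]^2\ge\Gamma\|\psi\|^2,\qquad\Gamma=c\,\ell^{-1/4}.$$

Take $\delta\le\Gamma/2$, small enough for Lemma 1 to apply. The restriction of $A-\lambda$ to $\Lambda_{\ell-1}(u)$ lies between $\Gamma/2$ and 7. Its Neumann series about 7 bounds the elements of its inverse by $(2/\Gamma)(1-\Gamma/14)^{|v-v'|}$. Applying this inverse to $(A-\lambda)\psi$ and to the boundary values of $\psi$ gives Eq. (4) with $m=\ell^{-1/2}$. This proves Eq. (10) for $k=0$.

### D. Removal of resonances

Assume Eq. (10) at scale $\ell$, and let $L=\ell^{24}$. In this subsection we prove that, with probability at least $1-e^{-\ell}$, every $\phi$ supported in $\Lambda_L(u)$ satisfies

$$\max|\phi|\le B\max|(A-\lambda)\phi|,\qquad B=\exp(C\ell^{20}).\tag{11}$$

We close the network into a torus of side $4L$ in the two transverse directions, leaving $\Lambda_{L+1}(u)$ unchanged. Layer 0 is placed at a tier boundary, between 2 and $K+2$ layers below $\Lambda_L(u)$. We consider the first $4L$ layers.

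Small cubes on the torus have the same distribution as before, and disjoint cubes are independent. By Eq. (5), the probability that $2\ell$ unsafe sites have disjoint cubes is at most

$$\left[C\ell^{75}\exp(-\ell^{1/24})\right]^{2\ell}\le e^{-2\ell}.$$

Outside this event, the unsafe sites lie in at most $2\ell$ cubes of radius $2\ell$. There are then at most $C\ell^4$ of them.

Functions that are constant on each layer form an invariant sector of Eq. (2). Equation (11) is immediate there, since $1-\lambda\ge3$. We may therefore restrict attention to functions with zero mean on every layer.

We write $X\lesssim Y$ for $X\le e^{C\ell}Y$, and set

$$R=K\ell^3,\qquad D=8R,\qquad\kappa=e^{-R/\ell},\qquad\|\psi\|_j=|\psi|_{jD}.$$

Powers of $L$ are absorbed in $\lesssim$. On the other hand, $\kappa\le e^{-\ell^2}$ is smaller than every $e^{-C\ell}$ that occurs.

Suppose that all sites in the layers from $n+\ell$ to $n'-\ell$ are good. By Eq. (4), a solution attains its maximum over the layers from $n$ to $n'$ within distance $\ell$ of an end. Hence

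$$\max_{\text{layers }n,\dots,n'}|\psi|\lesssim|\psi|_n+|\psi|_{n'}.\tag{12}$$

Call the layers from $(j-1)D+\ell$ to $(j+1)D-\ell$ *zone* $j$, and let $s_j$ be the number of unsafe sites in it. A solution satisfies Eq. (4) trivially wherever it vanishes. Equations (6) and (12) therefore give

$$\|\psi\|_j\le\tfrac12\max(\|\psi\|_{j-1},\|\psi\|_{j+1})\tag{13}$$

for every solution that vanishes at all non-good sites of zone $j$.

The transfer matrix through the first $D$ layers is symplectic. Its singular value decomposition provides a Lagrangian space $F$ of initial data on which $\|\psi\|_1\ge\|\psi\|_0$. We identify these data with the solutions they generate.

Let $\nu_j$ be the largest dimension of a subspace of $F$ on which $\|\psi\|_j<\|\psi\|_{j-1}$ for $\psi\neq0$. This counts the resonances present at stage $j$, and it depends only on the layers $n\le jD$. Imposing $s_j$ linear conditions and using Eq. (13), we obtain

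$$\nu_1=0,\qquad\nu_{j+1}\le\nu_j+s_j.\tag{14}$$

We say that stage $j$ *stalls* if $s_j=0$ and $\nu_{j+1}=\nu_j\ge1$.

**Lemma 2.** *Given all labels in the layers $n\le jD$, stage $j$ stalls with probability at most $1-c\ell^{-9}$.*

*Proof.* Fix these labels, with $\nu_j\ge1$. A *future* $\omega$ is a labeling of the next $D$ layers. Say that $\omega$ *survives* if all sites of zone $j$ are good and $\nu_{j+1}\ge\nu_j$. We may assume that some future $\tilde\omega$ survives, since otherwise no stall is possible.

*(i) Matching solutions for different futures.* By the singular value decomposition, there is a subspace $\mathcal U\subset F$ of codimension $\nu_j$ on which $\|\psi\|_j\ge\|\psi\|_{j-1}$. Each surviving future has a subspace $\mathcal W_\omega\subset F$ of dimension $\nu_j$ on which $\|\psi\|_{j+1}<\|\psi\|_j$. By Eq. (13), $\mathcal W_\omega$ is complementary to $\mathcal U$.

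Fix $\tilde\psi\in\mathcal W_{\tilde\omega}$ with $\|\tilde\psi\|_j=1$. Let $\psi^\omega$ be the unique element of $\mathcal W_\omega$ whose initial data differ from those of $\tilde\psi$ by an element of $\mathcal U$. For a cell $Q$, let $a_Q(\psi)$ be the largest amplitude of $\psi$ in channels 1, 2 and 3 over the layers of $Q$.

For two surviving futures, the difference $\phi=\psi^\omega-\psi^{\omega'}$ satisfies

$$(A^\omega-\lambda)\phi=(A^{\omega'}-A^\omega)\psi^{\omega'}.$$

Below layer $jD$, $\phi$ is a solution in $\mathcal U$, and we apply Eq. (12) to it. Above that layer, we apply Eq. (12) to its two terms separately. This gives $|\phi|\lesssim\|\psi^\omega\|_j+\|\psi^{\omega'}\|_j$ throughout zone $j$. For sites $v$ within $4R$ of layer $jD$, Eq. (6) now yields

$$|\psi^\omega(v)-\psi^{\omega'}(v)|\lesssim\kappa\left(\|\psi^\omega\|_j+\|\psi^{\omega'}\|_j\right)+\max_Qa_Q(\psi^{\omega'}).\tag{15}$$

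The maximum runs over the cells that meet $\Lambda_R(v)$ and in which the two futures differ. Only the channels on which their pairings differ enter it.

Take $\omega'=\tilde\omega$ and let $v$ run over the layers $jD$ and $jD+1$. We find $\|\psi^\omega\|_j\lesssim1$ for every surviving future. The first term on the right of Eq. (15) is therefore $\lesssim\kappa$.

*(ii) Locating a sensitive cell.* Consider the two layers at the boundary between the first and second future tiers. On every plaquette of either tier, $\tilde\psi$ varies in these layers by at most $C\max_Qa_Q(\tilde\psi)$, the maximum being over the cells of the two tiers.

The two families of plaquettes together connect the torus. Also, $\tilde\psi$ has zero mean, and its norm on these two layers is at least $6^{-K}$. Some cell $\tilde Q$ of the two tiers therefore has $a_{\tilde Q}(\tilde\psi)\gtrsim1$.

Call the future cells within distance $R$ of $\tilde Q$ *candidates*. There are at most $C\ell^9$ of them, and they do not depend on $\omega$. Apply Eq. (15) to the pair $(\tilde\omega,\omega)$ at the sites of $\tilde Q$. It shows that every surviving $\omega$ has a candidate $Q$ with $a_Q(\psi^\omega)\gtrsim1$.

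*(iii) Some relabeling of $Q$ does not survive.* Suppose that all relabelings $\sigma$ of $Q$ survive, and denote their matched solutions by $\psi^\sigma$. Let $\iota=(1,\dots,1)$.

Equation (15) for the pair $(\omega,\iota)$ gives $a_Q(\psi^\iota)\gtrsim1$. For some $i\in\{2,3\}$, the amplitude of $\psi^\iota$ in the pair of channels $\{1,i\}$ is thus $\gtrsim1$. Equation (15) for the pairs $(\iota,\sigma)$ gives the same lower bound for every $\psi^\sigma$ with $\sigma\in\{1,i\}^K$.

Let $v_\sigma$ be the entry and exit data of $\psi^\sigma$ in these channels. By Lemma 1, some pair has $|\Omega(v_\sigma,v_\tau)|\gtrsim1$.

The full Wronskian $[\psi^\sigma,\psi^\tau]$ vanishes below $Q$, because $F$ is Lagrangian. It changes by $\Omega(v_\sigma,v_\tau)$ across $Q$ and is constant above $Q$. At layer $jD+4R$, however, both solutions are $\lesssim\kappa$, by Eqs. (6) and (12). Thus $|\Omega(v_\sigma,v_\tau)|\lesssim\kappa^2$, a contradiction.

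*(iv) Probability.* In a stalling future, all sites of the zone are safe, so they stay good when $Q$ is relabeled. The relabeling found in step (iii) must therefore have $\nu_{j+1}<\nu_j$. Summing over the candidates gives

$$\Pr(\text{stall})\le C\ell^9p^{-K}\Pr(\nu_{j+1}<\nu_j).$$

The two events are disjoint, and the lemma follows. ∎

By Lemma 2, a run of $C\ell^{10}$ consecutive stalls occurs somewhere with probability at most $e^{-2\ell}$, if $C$ is large enough. We exclude this event too. The total excluded probability is less than $e^{-\ell}$.

Call a stage *idle* if $\nu_j=s_j=0$. We have $\sum_js_j\le C\ell^4$. By Eq. (14), at most $C\ell^4$ stages have $s_j>0$ or $\nu_{j+1}<\nu_j$. Every maximal run of stalls ends at such a stage or at the top of the sample. At most $C\ell^{14}$ stages are therefore not idle.

In an idle stage, every $\chi\in F$ at least doubles, by Eq. (13). In any other stage it shrinks by at most the factor $6^D$. Consequently,

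$$|\chi|_{n'}\ge2^{(n'-n)/D}\exp(-C\ell^{17})\,|\chi|_n\qquad(\chi\in F,\ 0\le n\le n'\le3L).\tag{16}$$

We can now prove Eq. (11). Let $\phi$ be the zero-mean part of a function supported in $\Lambda_L(u)$, and put $f_*=\max|(A-\lambda)\phi|$. Choose the layer $n$ at which $|\phi|_n$ is largest. Since $\phi$ vanishes on layers 0 and 1, Eqs. (3) and (16) give

$$|[\phi,\chi]_n|\le\exp(C\ell^{17})f_*|\chi|_n\qquad(\chi\in F).$$

For a Lagrangian space, the supremum of this Wronskian over $|\chi|_n=1$ is the distance from the data of $\phi$ to that space. Some $\chi\in F$ therefore has $|\phi-\chi|_n\le\exp(C\ell^{17})f_*$.

After $C\ell^{20}$ further layers, $\chi$ has doubled, by Eq. (16). Over the same distance, $\phi-\chi$ has grown to at most $\exp(C\ell^{20})f_*$. The maximality of $|\phi|_n$ gives $2|\phi|_n\le|\phi|_n+\exp(C\ell^{20})f_*$, which proves Eq. (11).

### E. Exponential decay of the eigenstates

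We first complete the induction, working on the event just obtained. For an arbitrary $\psi$, put

$$\mu(r)=\max_{\Lambda_r(u)}|\psi|,\qquad f_*=\max_{\Lambda_{L-1}(u)}|(A-\lambda)\psi|.$$

Choose a multiple $\Delta\le C\ell^{21}$ of $\ell$ such that $3Be^{1-\Delta/\ell}\le\frac12$. A multiple $r$ of $\ell$ with $2\Delta\le r\le L-\ell$ is called *clear* if all sites at distances from $r-2\Delta$ to $r$ from $u$ are good.

For clear $r$, apply Eq. (11) to $\psi$ cut off outside $\Lambda_{r-\Delta}(u)$. Equation (6) bounds the values of $\psi$ on both sides of the cut by $e^{1-\Delta/\ell}\mu(r)+2e^\ell f_*$. Therefore

$$\mu(r-\Delta)\le\tfrac12\mu(r)+7Be^\ell f_*.$$

If $\mu(r)=\mu(r-\Delta)$, this gives $\mu(r)\le14Be^\ell f_*$. Otherwise $\mu(r)$ is attained at a good site, where Eq. (4) applies. In either case,

$$\mu(r)\le e^{-m\ell}\mu(r+\ell)+14Be^\ell f_*.$$

The unsafe sites lie in at most $2\ell$ cubes of radius $2\ell$, so all but $C\ell^{21}$ multiples of $\ell$ are clear. At the others we use $\mu(r)\le\mu(r+\ell)$. Iteration gives

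$$|\psi(u)|\le e^{-m(L-C\ell^{22})}\mu(L)+14LBe^\ell f_*\le e^{-m(1-1/\ell)L}\mu(L)+e^Lf_*.$$

This is Eq. (4) at scale $L$. Its failure probability is at most $e^{-\ell}=\exp(-L^{1/24})$, so Eq. (10) holds at all scales.

It remains to pass from fixed energy to all energies, for which we adapt an idea of Ref. [17]. Let $I=[-3-\delta,-3+\delta]$ and $\eta_k=\exp(-\ell_{k-1}/4)$. Let $A_k$ be the restriction of $A$ to $\Lambda_{\ell_k-1}(u)$. With probability one, the following two statements hold for every $u$ and all sufficiently large $k$.

(a) The set of $\lambda\in I$ at which $u$ is not good at scale $\ell_k$ has measure less than $\eta_k^2$.

(b) Every site $v$ with $2\ell_k\le|v-u|\le6\ell_{k+1}$ is good at scale $\ell_{k-2}$, at every eigenvalue of $A_k$ in $I$.

Statement (a) follows from Eq. (10), Fubini's theorem, Markov's inequality and the Borel–Cantelli lemma. For (b), the cubes about these sites are independent of $A_k$. The failure probability is thus at most $C\ell_{k+1}^6\exp(-\ell_{k-2}^{1/24})$, which is summable.

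Let $\psi$ be a polynomially bounded solution with $|\lambda+3|\le\delta/2$ and $\psi(u)\ne0$. Suppose that $\lambda$ is farther than $\eta_k$ from the spectrum of $A_k$. By (a), $u$ is good at some $\lambda'$ with $|\lambda'-\lambda|\le\eta_k^2$. Define

$$\psi'=\psi+(\lambda'-\lambda)(A_k-\lambda')^{-1}\psi,$$

where the second term is zero outside the cube. Then $\psi'$ is a solution at energy $\lambda'$ inside the cube. Equation (4) for $\psi'$ bounds $|\psi(u)|$ by $(e^{-m_k\ell_k}+\eta_k)$ times a power of $\ell_k$. This is impossible for large $k$.

Hence, for all large $k$, $\lambda$ lies within $\eta_k$ of an eigenvalue of $A_k$. Write $\ell=\ell_{k-2}$ and $m=m_{k-2}$. At the sites in (b), Eq. (4) at that eigenvalue gives

$$|\psi(v)|\le(e^{-m\ell}+e^\ell\eta_k)\max_{\Lambda_\ell(v)}|\psi|\le2e^{-m\ell}\max_{\Lambda_\ell(v)}|\psi|.$$

If $4\ell_k\le|v-u|\le4\ell_{k+1}$, this inequality can be iterated $\lfloor|v-u|/2\ell\rfloor$ times. It follows that $|\psi(v)|\le e^{-m_0|v-u|/8}$ for all distant $v$. This proves Theorem 2. ∎

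### F. Four-membered rings

The states of Theorem 1 are not the compact ring states reported in Ref. [1]. Connectivity alone cannot produce compact states at the edge in cases I and II.

**Proposition 1.** *Consider any connected ideal network with $N$ As atoms, with or without four-membered rings. In cases I and II, every conduction eigenstate sufficiently close to $E_c$ satisfies*

$$\mathrm{IPR}\le C\left(\sqrt{E-E_c}+1/N\right),$$

*where $C$ does not depend on the network.*

*Proof.* By Eq. (9), the normalized $\psi$ is an eigenvector of $A$ with $\varepsilon=3-|\lambda|\le C(E-E_c)$. Hence the sum of $(|\psi(z)|-|\psi(z')|)^2$ over all edges is at most $\varepsilon$.

Let $\rho=\max|\psi|^2$. By the Cauchy–Schwarz inequality along paths, $|\psi|^2\ge\rho/4$ within graph distance $\rho/4\varepsilon$ of the maximum. This ball contains at least $\min(N,\rho/4\varepsilon)$ sites. Normalization gives $\rho\le\max(4/N,4\sqrt\varepsilon)$. Finally, $\mathrm{IPR}\le\max_iq_i\le C\rho$. ∎

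What distinguishes a real four-membered ring is that it can close only with small bond angles.

**Proposition 2.** *Consider a finite connected network in space with more than five atoms, equal bond lengths and arbitrary angles, the bonds at each As atom being non-coplanar. If it has $n_4$ four-membered rings, it has at least $n_4$ conduction levels at or below the energy $E_{pp}>\epsilon_p^A$ defined by*

$$(E_{pp}-\epsilon_p^A)(E_{pp}-\epsilon_p^S)=V_{pp\sigma}^2.$$

*Proof.* Such a ring is a possibly skew rhombus, with angle $\vartheta_A$ at both As atoms and $\vartheta_S$ at both S atoms. The sum of its squared diagonals is at most the sum of its squared sides. Thus $(1-\cos\vartheta_A)+(1-\cos\vartheta_S)\le2$, and the product of these two terms is at most one.

Let $x$ alternate between $+1$ and $-1$ on the four bonds of the ring, and vanish elsewhere. The *s* contributions in Eq. (7) cancel. Using $x^TG_A^{-1}x\ge16/(x^TG_Ax)$, we find

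$$\tfrac14x^TM(E)x\ge\frac{E-\epsilon_p^A}{w_p(1-\cos\vartheta_A)}-\frac{t^2w_p(1-\cos\vartheta_S)}{E-\epsilon_p^S}.$$

The right-hand side is non-negative at $E=E_{pp}$. Distinct four-membered rings share no atoms, except in an isolated As₂S₃ molecule. Hence $M(E_{pp})$ is non-negative on a subspace of dimension $n_4$. The level count of Sec. III A completes the proof. ∎

Suppose that the angles are ideal except at the ring atoms. For $E<E_c$, $M(E)$ is then a negative-definite ideal matrix plus a term supported at those atoms. The Neumann series for the ideal matrix shows that any state below $E_c$ decays exponentially with distance from the rings.

For illustration, we take Harrison's term values and his *sp*σ and *pp*σ couplings [18] at a bond length of 2.28 Å. The values of $(\epsilon_s,\epsilon_p)$ are $(-17.33,-7.91)$ eV for As and $(-20.80,-10.27)$ eV for S, with $w_s=0.244$ and $t=6.28$ eV.

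With both angles equal to 99°, the network is in case I. The formulas above give $E_c\approx-4.09$ eV, $E_{0-}\approx-3.91$ eV and $E_{pp}\approx-4.20$ eV. Each four-membered ring then contributes a level about 0.1 eV or more below the ideal edge, in qualitative agreement with Ref. [1].

The boundaries between narrow and wide angles lie near 95° at As and 97° at S. Closing the As–S–As angle by a few degrees thus moves the localized interval of Theorem 1 to the band edge.

## IV. Conclusion

We have proved that connectivity disorder alone produces Anderson localization in the conduction band of a three-dimensional As₂S₃ network. The result holds for all positive probabilities of the three pairings. It strengthens the numerical finding of Ref. [1], that defects are unnecessary for localization, to a statement about the infinite system. It also shows that, in this model, eliminating four-membered rings does not delocalize the whole conduction band.

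Two mechanisms can be distinguished. Four-membered rings bind states because their angles are small. Rings with an odd number of As atoms frustrate a sign-alternating wave, and their random arrangement localizes it over much larger distances. Proposition 1 is consistent with the first mechanism alone being visible at the conduction edge of a 200-atom model.

The results have definite limits. The Hamiltonian omits π coupling, overlap, *d* orbitals and non-bonded interactions, so it does not reproduce DFTB energies or the lone-pair tail of the valence band. Theorem 1 concerns the networks of Sec. II B, for which we do not claim a strain-free embedding. The proof gives no useful estimate of the width of $J$. The condition $K\ge24$ is needed only for Lemma 1, and we do not know whether it can be dropped. Excited-state relaxation lies outside the present work.
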